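\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem*{remark}{Remark}

\newcommand{\msf}[1]{\mathsf{#1}}
\newcommand{\Set}[1]{\mathsf{Set}_{#1}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\Tm}{\mathsf{Tm}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Code}{\mathsf{Code}}
\newcommand{\Lift}{\mathsf{Lift}}
\newcommand{\Lvl}{\mathsf{Lvl}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\Bool}{\mathsf{Bool}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\var}{\mathsf{var}}
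\newcommand{\wk}{\mathsf{wk}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\ext}{\triangleright}
\newcommand{\cons}{\mathbin{::}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}

\title{Generalized Universe Hierarchies without Transfinite Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The levels of a universe hierarchy need not be natural numbers. Kov\'acs showed
that type theory with strictly cumulative Russell universes is consistent over
any transitive well-founded order of levels, by constructing a transfinite
hierarchy of inductive-recursive universes. We give a more elementary proof in
the same constructive metatheory. First, we build a countable tower of universes
from a type of codes with two constructors and one weakening function. This is
the only recursion on codes in the proof. Then, we renumber the finitely many
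levels of a given derivation so that it can be interpreted in the tower.
Accessibility proofs and transfinite recursion disappear from the construction,
and the theorem holds for every irreflexive transitive order.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Type theories differ in how they index their universes, and it is convenient to
have one consistency theorem for all choices. Kov\'acs \cite{kovacs} provides
such a theorem for his \emph{type theory with generalized universes} (TTGU). Its
levels come from an arbitrary transitive well-founded order, its lifting
operations commute strictly with type formers, and its universes are
Russell-style. His proof assigns a set of type codes to every level. Much of the
work is caused by the generality of the order:
\begin{itemize}
\item Universes are defined by recursion on accessibility proofs. Their
  computation rule is a lemma, which rests on the uniqueness of such proofs.
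\item Lifting is defined separately for each pair of levels, using that lemma.
  A second induction on codes is then needed to show that liftings compose.
\end{itemize}
Consistency needs none of this. A derivation mentions finitely many levels, and
these can be placed in the natural numbers. There, each universe only has to be
mapped into the next one. All other liftings are composites, so they compose
automatically.

\paragraph*{Contributions}
\begin{enumerate}
\item In Section \ref{sec:ttgu} we specify TTGU with all of its strictness
  equations, assuming only that the order is transitive and irreflexive.
\item In Section \ref{sec:semantics} we model TTGU over $\Nat$. Base types and
  smaller universes are treated alike, as variables, and lifting is weakening.
\item In Section \ref{sec:finite} we deduce consistency over any order by
  counting. The argument is constructive even if the order is undecidable.
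\end{enumerate}

The two main ideas have earlier sources. The reduction to finitely many levels
was used by Hou (Favonia), Angiuli and Mullanix \cite{mugen}, and the tower is a
trimmed version of McBride's \cite{mcbride}. Our contribution is to combine them
into a short, complete proof of Kov\'acs's theorem. We use no lemma from these
papers or from \cite{kovacs}.

\section{Metatheory}
\label{sec:metatheory}

Our ambient theory is the one used in \cite{kovacs}.
\begin{itemize}
\item It is extensional Martin-L\"of type theory with universes $\Set0$ and
  $\Set1$. In particular, equal sets have the same elements, and pointwise equal
  functions are equal.
\item We write $(x : A) \to B$ and $(x : A) \times B$ for dependent functions
  and pairs. We also use $\top$, $\bot$, $\Bool$ and $\Nat$.
\item $\Set0$ is closed under inductive-recursive definitions \cite{ir}, whose
  induction principles may target $\Set1$.
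\item Excluded middle is not assumed. However, $\neg\neg(P + \neg P)$ is
  provable for each $P$, so in a proof of $\bot$ we may assume that finitely
  many given statements are decided.
\end{itemize}

\section{Generalized Universe Hierarchies}
\label{sec:ttgu}

This section contains the definitions needed to state the theorem.

\subsection{Level Orders}

\begin{definition}
A \emph{level order} is a set $\Lvl : \Set0$ with a transitive and irreflexive
relation $<$, such that any two proofs of $i < j$ are equal. We omit these
proofs from the notation.
\end{definition}

The \emph{level structures} of \cite{kovacs} require well-foundedness in place
of irreflexivity. Each of them is a level order, by well-founded induction: if
$\neg(j < j)$ for all $j < i$, then $i < i$ is refuted by taking $j = i$.

\subsection{Families, Liftings and Universes}

A \emph{family structure} \cite{cwf} on a category $(\Con, \Sub)$ has sets of
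types $\Ty\,\Gamma$ and terms $\Tm\,\Gamma\,A$, with functorial substitution
$A[\sigma]$ and $t[\sigma]$. It also has context extensions $\Gamma \ext A$ and a
natural isomorphism
\[
  \Sub\,\Gamma\,(\Delta \ext A) \simeq
  (\sigma : \Sub\,\Gamma\,\Delta) \times \Tm\,\Gamma\,(A[\sigma]).
\]
The image of the identity under this isomorphism is written $(\p, \q)$.

\begin{definition}[Model of TTGU \cite{kovacs}]
\label{def:ttgu}
A model over a level order $\Lvl$ has the following components. All type and
term operations are required to commute with substitution.
\begin{enumerate}
\item A category $(\Con, \Sub)$ with a terminal object $\bullet$.
\item For each level $i$, a family structure $(\Ty_i, \Tm_i)$ closed under the
  \emph{basic type formers} $\Pi$, $\bot_i$ and $\Bool_i$. These have their
  usual constructors, dependent eliminators and computation rules, including
  $\eta$ for $\Pi$.
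\item For $i < j$, a type lifting $\Lift_i^j : \Ty_i\,\Gamma \to \Ty_j\,\Gamma$
  and a term lifting $\up : \Tm_i\,\Gamma\,A \to \Tm_j\,\Gamma\,(\Lift_i^j\,A)$
  with inverse $\down$, such that
  \begin{gather}
    \Gamma \ext \Lift_i^j\,A = \Gamma \ext A, \qquad
    \Tm_j\,\Gamma\,(\Lift_i^j\,A) = \Tm_i\,\Gamma\,A, \qquad
    \up t = t, \label{eq:strict}\\
    \Lift_i^j\,(\Pi\,A\,B) =
      \Pi\,(\Lift_i^j\,A)\,(\Lift_i^j\,(B[\p, \down\q])), \label{eq:pi}\\
    \Lift_i^j\,\bot_i = \bot_j, \qquad
    \Lift_i^j\,\Bool_i = \Bool_j, \label{eq:base}\\
    \Lift_j^k\,(\Lift_i^j\,A) = \Lift_i^k\,A \qquad (i < j < k).
      \label{eq:comp}
  \end{gather}
  Term liftings compose in the same way, and they preserve the constructors and
  eliminators of the basic type formers.
\item For $i < j$, a type $\U\,i\,j : \Ty_j\,\Gamma$ and an operation
  $\El : \Tm_j\,\Gamma\,(\U\,i\,j) \to \Ty_i\,\Gamma$ with inverse $\Code$, such
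  that
  \begin{gather}
    \Lift_j^k\,(\U\,i\,j) = \U\,i\,k \qquad (i < j < k), \label{eq:liftu}\\
    \Tm_j\,\Gamma\,(\U\,i\,j) = \Ty_i\,\Gamma, \qquad \El\,t = t.
      \label{eq:russell}
  \end{gather}
\end{enumerate}
\end{definition}

The basic type formers are the three which are treated explicitly in
\cite{kovacs}. We show how to add others at the end of Section
\ref{sec:semantics}.

\subsection{Syntax}
\label{sec:syntax}

Definition \ref{def:ttgu} is a generalized algebraic theory, and the
\emph{syntax} of TTGU is its initial model. We take this model in its standard
presentation, which is the only result about syntax that we need.

\begin{fact}[Cartmell \cite{cartmell}; see also {\cite[Section 1]{sterling}}]
The judgments of a generalized algebraic theory, possibly with sort equations,
are generated from its symbols and axioms by structural rules with finitely many
premises. Derivable judgments hold in every model. The initial model consists of
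the derivable closed terms, modulo derivable equality.
\end{fact}

Levels are external to TTGU. Every symbol and every axiom is an instance of one
of the schemes in Definition \ref{def:ttgu}. An instance is labelled by finitely
many levels, and its only side conditions have the form $i < j$.

\section{Semantics}
\label{sec:semantics}

In this section the level order is $(\Nat, <)$.

\subsection{Inductive-Recursive Codes}

\begin{notation}
For $X : \Set0$ and $F : \Nat \to \Set0$, the sequence $X \cons F$ sends $0$ to
$X$ and $k + 1$ to $F\,k$.
\end{notation}

\begin{definition}[Codes]
For a parameter $F : \Nat \to \Set0$, induction-recursion gives a set
$\V F : \Set0$ and a decoding function $\El : \V F \to \Set0$ with
\begin{alignat*}{3}
  &\var &&: \Nat \to \V F
    &&\El\,(\var\,k) = F\,k\\
  &\Pi' &&: (A : \V F) \to (\El\,A \to \V F) \to \V F \qquad
    &&\El\,(\Pi'\,A\,B) = (a : \El\,A) \to \El\,(B\,a).
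\end{alignat*}
\end{definition}

\begin{lemma}[Weakening]
\label{lem:wk}
For any $X$ and $F$ there is a function $\wk : \V F \to \V(X \cons F)$ such that
\[
  \El\,(\wk\,A) = \El\,A
  \qquad\text{and}\qquad
  \wk\,(\Pi'\,A\,B) = \Pi'\,(\wk\,A)\,(\wk \circ B).
\]
\end{lemma}

\begin{proof}
We define $\wk\,A$ together with the first equation, by induction on $A$ with
motive $(A' : \V(X \cons F)) \times (\El\,A' = \El\,A)$. We send $\var\,k$ to
$\var\,(k+1)$, which also decodes to $F\,k$. On $\Pi'\,A\,B$ we take the second
equation as the definition. Its right side is well-typed because
$\El\,(\wk\,A) = \El\,A$. It decodes to
$(a : \El\,(\wk\,A)) \to \El\,(\wk\,(B\,a))$, which is $\El\,(\Pi'\,A\,B)$ by the
induction hypotheses for $A$ and for each $B\,a$.
\end{proof}

\begin{definition}[Tower]
By recursion on $n$, let
\[
  F_0 = \bot \cons (\lambda\,k.\,\Bool), \qquad
  F_{n+1} = \V F_n \cons F_n,
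\]
and write $\U_n$ for $\V F_n$. Lemma \ref{lem:wk} gives a chain
\[
  \U_0 \xrightarrow{\ \wk\ } \U_1 \xrightarrow{\ \wk\ } \U_2
       \xrightarrow{\ \wk\ } \cdots
\]
For $m \le n$, let $\wk_m^n : \U_m \to \U_n$ be the composite along this chain,
which is the identity if $m = n$. We name three kinds of codes in $\U_n$:
\[
  \bot'_n = \wk_0^n\,(\var\,0), \qquad
  \Bool'_n = \wk_0^n\,(\var\,1), \qquad
  \U'_{m,n} = \wk_{m+1}^n\,(\var\,0) \quad (m < n).
\]
\end{definition}

The two equations of Lemma \ref{lem:wk} are stable under composition, and
composition is associative. Hence, for $m \le n \le k$,
\begin{align}
  \El\,(\wk_m^n\,A) &= \El\,A, \label{eq:wkel}\\
  \wk_m^n\,(\Pi'\,A\,B) &= \Pi'\,(\wk_m^n\,A)\,(\wk_m^n \circ B),
    \label{eq:wkpi}\\
  \wk_n^k \circ \wk_m^n &= \wk_m^k. \label{eq:wkcomp}
\end{align}
By \eqref{eq:wkel}, the named codes decode as follows:
\begin{equation}
  \El\,\bot'_n = \bot, \qquad \El\,\Bool'_n = \Bool, \qquad
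  \El\,\U'_{m,n} = F_{m+1}\,0 = \U_m. \label{eq:decode}
\end{equation}

\subsection{Inductive-Recursive Model over the Natural Numbers}

\begin{notation}
Components of the model are set in \textbf{bold}.
\end{notation}

\begin{definition}[Model]
\label{def:model}
Contexts are the sets in $\Set0$, substitutions are functions, and the terminal
object is $\top$. Substitution acts by precomposition on the families
\[
  \bm{\Ty}_n\,\Gamma = \Gamma \to \U_n, \qquad
  \bm{\Tm}_n\,\Gamma\,A = (\gamma : \Gamma) \to \El\,(A\,\gamma), \qquad
  \Gamma \bm{\ext} A = (\gamma : \Gamma) \times \El\,(A\,\gamma).
\]
The operations on types are
\begin{gather*}
  \bm{\Pi}\,A\,B =
    \lambda\,\gamma.\,\Pi'\,(A\,\gamma)\,(\lambda\,a.\,B\,(\gamma, a)), \qquad
  \bm{\Lift}_m^n\,A = \wk_m^n \circ A,\\
  \bm{\bot}_n = \lambda\,\gamma.\,\bot'_n, \qquad
  \bm{\Bool}_n = \lambda\,\gamma.\,\Bool'_n, \qquad
  \bm{\U}\,m\,n = \lambda\,\gamma.\,\U'_{m,n}.
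\end{gather*}
Abstraction and application are currying and uncurrying. The constructors and
eliminators for $\bm{\bot}_n$ and $\bm{\Bool}_n$ are those of $\bot$ and $\Bool$,
applied at each $\gamma$; they are well-typed by \eqref{eq:decode}. Finally,
$\bm{\up}$, $\bm{\down}$, $\bm{\El}$ and $\bm{\Code}$ are identity functions.
\end{definition}

\begin{lemma}
\label{lem:model}
Definition \ref{def:model} gives a model of TTGU over $\Nat$.
\end{lemma}

\begin{proof}
The category laws, the comprehension isomorphism and the computation rules are
those of functions, pairs and Booleans in the metatheory. Each operation is
defined pointwise in $\gamma$, so it commutes with substitution. The remaining
equations are checked as follows.
\begin{itemize}
\item Term sets and context extensions depend on a type $A$ only through
  $\El \circ A$, which lifting leaves unchanged by \eqref{eq:wkel}. So the
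  identities $\bm{\up}$ and $\bm{\down}$ are well-typed, they compose, and
  \eqref{eq:strict} holds. Constructors and eliminators also depend only on
  decoded types, so $\bm{\up}$ preserves them.
\item The substitution $(\p, \bm{\down}\q)$ is the identity, so \eqref{eq:pi} is
  \eqref{eq:wkpi} at each $\gamma$.
\item Equations \eqref{eq:base}, \eqref{eq:comp} and \eqref{eq:liftu} are all
  instances of \eqref{eq:wkcomp}. For example,
  $\wk_n^k\,\U'_{m,n} = \wk_{m+1}^k\,(\var\,0) = \U'_{m,k}$.
\item By \eqref{eq:decode}, both $\bm{\Tm}_n\,\Gamma\,(\bm{\U}\,m\,n)$ and
  $\bm{\Ty}_m\,\Gamma$ are the set $\Gamma \to \U_m$. So the identities
  $\bm{\El}$ and $\bm{\Code}$ are well-typed, and \eqref{eq:russell} holds.
  \qedhere
\end{itemize}
\end{proof}

\begin{remark}[Other type formers]
A further base type, such as $\top$ or $\Nat$, is one more entry in $F_0$. For
$\Sigma$-types or W-types, we add a constructor with the same arguments as
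$\Pi'$, decode it to the corresponding metatheoretic type, and repeat the $\Pi'$
case of Lemma \ref{lem:wk}. For identity types, we add a code
$\msf{Id}'\,A\,x\,y$ for $x, y : \El\,A$, decode it to $x = y$, and weaken it to
$\msf{Id}'\,(\wk\,A)\,x\,y$. In each case the term formers come from the
metatheory and depend only on decoded types, so the proof of Lemma
\ref{lem:model} applies. Section \ref{sec:finite} does not depend on the choice
of type formers.
\end{remark}

\section{Arbitrary Universe Levels}
\label{sec:finite}

We now return to an arbitrary level order. It need not admit a strictly monotone
map to $\Nat$, but one derivation only needs such a map on its own levels.

\begin{theorem}[Consistency of TTGU]
\label{thm:main}
Over any level order, and in particular over any transitive well-founded one,
the set $\Tm_i\,{\bullet}\,\bot_i$ of the syntax is empty at every level $i$.
\end{theorem}

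\begin{proof}
Suppose that it has an element, and take a derivation of it. Let
$l_1, \dots, l_N$ list the levels which label symbols or axioms in this
derivation, with repetitions allowed. Since we are proving $\bot$, we may assume
that the $N^2$ statements $l_a < l_b$ are decided. For a level $j$ in the list,
put
\[
  r(j) = \text{the number of indices } a \text{ such that } l_a < j.
\]
This number depends only on the level $j$, and not on its position in the list.

If $j < k$ are both listed, then $r(j) < r(k)$. Indeed, by transitivity, every
index counted for $j$ is counted for $k$. An index $a$ with $l_a = j$ is counted
for $k$, and by irreflexivity it is not counted for $j$.

Replace every label $j$ in the derivation by $r(j)$. Equal symbols remain equal,
so instances of structural rules remain instances of those rules. Side
conditions remain true, so an instance of a scheme of Definition \ref{def:ttgu}
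becomes an instance of the same scheme over $\Nat$. We have thus derived a closed
term of $\bot_{r(i)}$ in TTGU over $\Nat$. Its interpretation in the model of
Lemma \ref{lem:model} is a function $\top \to \El\,\bot'_{r(i)}$. By
\eqref{eq:decode} this is a function $\top \to \bot$, a contradiction.
\end{proof}

\section{Related Work}
\label{sec:related}

The theory TTGU and its consistency over well-founded orders are due to Kov\'acs
\cite{kovacs}. Sterling \cite{sterling} had earlier given an algebraic
presentation of countable cumulative hierarchies with Russell universes.

Hou (Favonia), Angiuli and Mullanix \cite{mugen} study hierarchies over strict
partial orders. They obtain consistency from that of ordinary type theory,
because a proof mentions finitely many universes. Section \ref{sec:finite}
applies their idea to TTGU, and the observation that well-foundedness is
dispensable should be credited to them. Such a reduction still needs a model of
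the countable hierarchy, with all the equations of TTGU. Section
\ref{sec:semantics} supplies one.

Apart from its treatment of base types, our tower is McBride's redundancy-free
hierarchy \cite[Section 6.3.1]{mcbride}, which was also the starting point of
\cite{kovacs}. Lifting by recursion on codes is likewise standard: see Palmgren's
recursive sub-universes \cite{palmgren}, Kov\'acs \cite{kovacs} and Gratzer
\cite{gratzer}. The last two define a lifting for each pair of levels and then
check functoriality. We define one step, and we introduce each constant code once
and move it upwards, so that its preservation is also a case of associativity.

In classical set theory with inaccessible cardinals, universes can be interpreted
as stages of the cumulative hierarchy and liftings as inclusions; see for
instance Timany and Sozeau \cite{timany}. This needs no codes, but it relies on
impredicative and classical axioms which are absent from Section
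\ref{sec:metatheory}. Our claim of simplicity concerns proofs in that metatheory.

Chan and Weirich \cite{chan} and Danielsson, Favier and Kub\'anek \cite{dfk} use
syntactic logical relations for theories with first-class levels. Sterbac and
Sterling \cite{fussfree} replace liftings with a smallness judgment, and justify
this by normalization. These works treat different calculi and establish more
than consistency, with correspondingly more machinery.

\section{Conclusion and Future Work}
\label{sec:conclusion}

We proved the consistency of TTGU with one inductive-recursive type, one
induction over it, and a count of levels. The table compares the two proofs.

\begin{center}
\small
\begin{tabular}{lll}
\hline
 & Kov\'acs \cite{kovacs} & This paper\\
\hline
Transitive order & well-founded & irreflexive\\
Universes & recursion on accessibility & recursion on $\Nat$\\
Their computation rule & uniqueness of accessibility proofs & by definition\\
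Lifting & for each pair of levels & one step\\
Functoriality & second induction on codes & associativity\\
Use of the syntax & initiality & finite derivations, renumbered\\
\hline
\end{tabular}
\end{center}

The gain is the removal of the transfinite construction and its coherence
lemmas. Induction-recursion itself remains. We also use the presentation of the
initial model by derivations, where \cite{kovacs} uses only its universal
property.

\subsection{Future Work}

Our argument gives no single set-based interpretation of a transfinite hierarchy.
Theorem \ref{thm:main} does not need one, but Kov\'acs's further construction for
first-class levels does. There, one term can quantify over infinitely many
levels, so the renumbering fails, and we make no claim to simplify that
construction. It would be interesting to know which restricted forms of level
quantification still allow a reduction to a countable tower.

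\end{document}
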